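# A Bezoutian for Toric Residues

Claude

*Autonomous unpublished manuscript*

The Bezoutian
$$B(t,s)=\frac{f(t)-f(s)}{t-s}$$
of a nonconstant polynomial $f$ in one variable has two evident properties.

**Support Property.** *$B$ is a polynomial in $t$ and $s$.*

**Fiber Property.** *If $f(t)=f(s)$, then $B(t,s)$ equals $f'(s)$ when $t=s$, and equals $0$ otherwise.*

Together they give the interpolation formula $g(s)=\sum_{f(t)=f(s)}g(t)B(t,s)/f'(t)$ for general $s$, which rebuilds a polynomial $g$ from sums of residues. This argument goes back to Euler and Lagrange, and it was carried over to complete intersections in [SS].

Our aim is to write down a Bezoutian with these two properties for an arbitrary projective toric variety. It gives a short proof of the theorem of Cox [C2, Theorem 5.1] that the toric residue is an isomorphism in the critical degree and sends the toric Jacobian to $n!\,\mathrm{vol}(\Delta)$.

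The hard part of that theorem is injectivity. Cox, following Batyrev [Bat], obtains it from Hochster's Cohen–Macaulay theorem [Ho], Danilov's description of the canonical module [D], and graded local duality. For simplicial varieties, [CCD] uses the Cayley trick and Hodge theory. The shortest later route combines the spectral sequence of a Koszul complex with a toric vanishing theorem [CD], [DK], [KS]. We use none of these tools, nor the intersection theory by which [C2] finds the volume. Injectivity will be read off from an interpolation formula, whose proof comes down to the fact that $n+1$ vectors in a hyperplane of $\mathbf C^{n+1}$ have determinant zero.

Our Bezoutian is a sum over the lattice points of generically shifted parallelepipeds. The closest earlier work is that of Borisov and Han [BH]. Inspired by the displacement rule of [FS], they use the same lattice points to pair solutions of two hypergeometric systems. When the $f_i$ are the logarithmic derivatives of one polynomial, the coefficients of our formula (8) are theirs up to sign. What we add is the Fiber Property, its proof by Fourier series, and the application to toric residues.

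There are four sections. In §1 we recall the definitions and pass to torus coordinates, and in §2 we express the residue as a sum over a fiber. The Bezoutian is constructed in §3, and the theorem is proved in §4.

**§1. The Toric Residue in Torus Coordinates.** Let $X$ be a complete toric variety over $\mathbf C$ of dimension $n\ge1$. We use the basic dictionary of toric geometry from [F] and [C1]. Let $\eta_1,\dots,\eta_r$ generate the rays of the fan, let $D_1,\dots,D_r$ be the corresponding divisors, and let $S=\mathbf C[x_1,\dots,x_r]$ be the homogeneous coordinate ring, graded by $A_{n-1}(X)$. Throughout, $\beta=[\sum a_jD_j]$ is an ample class and $f_0,\dots,f_n\in S_\beta$ have no common zero on $X$. Put
$$\beta_0=[\textstyle\sum D_j],\qquad \rho=(n+1)\beta-\beta_0,\qquad F=(f_0:\dots:f_n):X\to\mathbf P^n .$$

Identify the character lattice $M$ with $\mathbf Z^n$ by a basis $m_1,\dots,m_n$. The set $\Delta=\{m\in \mathbf R^n:\langle m,\eta_j\rangle\ge-a_j\text{ for all }j\}$ is an $n$-dimensional lattice polytope, and $\mathrm{vol}(\Delta)$ denotes its Euclidean volume. For $u=(k,m)\in\mathbf R\times\mathbf R^n$, set
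$$\deg u=k,\qquad \ell_j(u)=ka_j+\langle m,\eta_j\rangle .$$
The forms $\ell_j$ take integer values on $L=\mathbf Z^{n+1}$. The cone $\Gamma$ over $\{1\}\times\Delta$ is defined by the inequalities $\ell_j\ge0$, and its interior $\Gamma^\circ$ by the inequalities $\ell_j>0$. Let
$$A=\bigoplus_{u\in\Gamma\cap L}\mathbf C\,t^u,\qquad I=\bigoplus_{u\in\Gamma^\circ\cap L}\mathbf C\,t^u ,$$
where $t=(t_0,\dots,t_n)$ ranges over $T=(\mathbf C^*)^{n+1}$. Then $A$ is a finitely generated algebra graded by $\deg$, $I$ is an ideal of $A$, and $X=\mathrm{Proj}\,A$.

The substitution $t^u=\prod_jx_j^{\ell_j(u)}$ identifies $A_k$ with $S_{k\beta}$, and $I_k$ with $x_1\cdots x_r\,S_{k\beta-\beta_0}$. In particular $f_i\in A_1$, and the map $g\mapsto\tilde g=x_1\cdots x_r\,g$ gives an isomorphism
$$S_\rho/\langle f_0,\dots,f_n\rangle_\rho\;\simeq\;I_{n+1}\big/\textstyle\sum_if_iI_n.\tag{1}$$

The Euler form of [C2] is $\Omega=x_1\cdots x_r\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$. For $g\in S_\rho$, put
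$$\omega_g=\frac{g\,\Omega}{f_0\cdots f_n}=\frac{\tilde g}{f_0\cdots f_n}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
The logarithmic form on the right has divisor $-\sum D_j$, and $\tilde g$ is divisible by every $x_j$. So $\omega_g$ is a section of the sheaf $\Omega_X^n$ of Zariski $n$-forms on $\{f_0\cdots f_n\ne0\}$. It is therefore a Čech $n$-cocycle for the cover of $X$ by the sets $\{f_i\neq0\}$. The **toric residue** is
$$\mathrm{Res}(\omega_g)=\mathrm{Tr}_X([\omega_g]).$$

We recall how the trace map $\mathrm{Tr}_X:H^n(X,\Omega^n_X)\to\mathbf C$ is normalized. On $\mathbf P^n$, it takes the value $1$ on the class of
$$\omega_{\mathbf P^n}=\frac{\sum_i(-1)^iy_i\,dy_0\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_n}{y_0\cdots y_n}$$
for the standard cover. For any finite surjective map $G:X\to\mathbf P^n$, summing over the sheets gives a map $\mathrm{tr}_G:G_*\Omega_X^n\to\Omega^n_{\mathbf P^n}$. On rational forms it is $\mathrm{tr}_G(\varphi\,G^*\alpha)=\mathrm{Tr}_{\mathbf C(X)/\mathbf C(\mathbf P^n)}(\varphi)\,\alpha$. Then
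$$\mathrm{Tr}_X=\mathrm{Tr}_{\mathbf P^n}\circ H^n(\mathrm{tr}_G).\tag{2}$$
This is the standard description of the trace on a normal projective variety (see [Ha, Chapter III] and [L]), and it may be taken as the definition. It enters [C2] through its consequence $\mathrm{Tr}_X\circ G^*=\deg(G)\,\mathrm{Tr}_{\mathbf P^n}$. We need nothing else about $\mathrm{Tr}_X$, not even that it is an isomorphism.

Finally, the **toric Jacobian** $J$ is defined by
$$J\,\Omega=\sum_i(-1)^if_i\,df_0\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_n=f_0^{n+1}\,d(f_1/f_0)\wedge\dots\wedge d(f_n/f_0).$$
To make it explicit, write $f_i=\sum_uc_{i,u}t^u$, where $u$ runs over the lattice points of $\{1\}\times\Delta$. For a linearly independent tuple $\mathbf u=(u_0,\dots,u_n)$ of such points, set
$$c_{\mathbf u}=c_{0,u_0}\cdots c_{n,u_n},\qquad|\mathbf u|=u_0+\dots+u_n .$$
All sums over $\mathbf u$ below run over these tuples. Since $t_0\,\partial f_i/\partial t_0=f_i$, subtracting $f_i/f_0$ times row $0$ from row $i$ in the determinant below shows that
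$$\tilde J=x_1\cdots x_r\,J=\det\Big(t_j\frac{\partial f_i}{\partial t_j}\Big)_{0\le i,j\le n}=\sum_{\mathbf u}c_{\mathbf u}\det(\mathbf u)\,t^{|\mathbf u|}.\tag{3}$$
A sum of $n+1$ independent vectors of $\Gamma$ lies in $\Gamma^\circ$. Hence $\tilde J\in I_{n+1}$, that is, $J\in S_\rho$.

**§2. Sums over Fibers.** Let $P=\mathbf C[f_0,\dots,f_n]\subset A$. Let $K_0\subset K=\mathbf C(t_0,\dots,t_n)$ be the fraction fields of $P$ and $A$.

**Lemma 2.1.** *$P$ is a polynomial ring, $A$ is a finite $P$-module, $F$ is finite and surjective, and*
$$[K:K_0]=\deg(F)=n!\,\mathrm{vol}(\Delta).$$

**Proof.** The $f_i$ have no common zero on $\mathrm{Proj}\,A$, so their ideal contains $A_k$ for large $k$. By the graded Nakayama lemma, $A$ is finite over $P$. As $\dim A=n+1$, the $f_i$ are algebraically independent, and $F$ is finite and surjective. We have $K=\mathbf C(X)(f_0)$ and $K_0=\mathbf C(\mathbf P^n)(f_0)$ with $f_0$ transcendental over $\mathbf C(X)$. Thus

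$$\text{a basis of }\mathbf C(X)\text{ over }\mathbf C(\mathbf P^n)\text{ is also a basis of }K\text{ over }K_0,\tag{4}$$

and $[K:K_0]=\deg(F)$.

Now choose monomials of $A$ forming a basis of $K$ over $K_0$, and let $E$ be the free $P$-module they span. Then $cA\subset E\subset A$ for some nonzero homogeneous $c\in P$. Therefore $\dim A_k\sim\deg(F)\,k^n/n!$ as $k\to\infty$. On the other hand, $\dim A_k=\#(k\Delta\cap M)\sim\mathrm{vol}(\Delta)\,k^n$. ∎

Consider the map $f=(f_0,\dots,f_n):T\to\mathbf C^{n+1}$. Over some dense Zariski open set $V\subset\mathbf C^{n+1}$, it is an unramified covering with $\deg(F)$ sheets. By (3), $\tilde J$ is its Jacobian in the coordinates $\log t_j$, so $\tilde J$ has no zero on $f^{-1}(V)$. Define a $P$-linear map $\tau:I\to K_0$ by
$$\tau(h)=\mathrm{Tr}_{K/K_0}(h/\tilde J).$$
Viewed as a rational function on $\mathbf C^{n+1}$, it is
$$\tau(h)(y)=\sum_{f(t)=y}\frac{h(t)}{\tilde J(t)}\qquad(y\in V).\tag{5}$$

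The next proof is the classical argument by square integrability; compare [G].

**Lemma 2.2.** *If $h\in I_k$, then $\tau(h)$ is a homogeneous element of $P$ of degree $k-n-1$. In particular, $\tau(h)=0$ when $k\le n$.*

**Proof.** Homogeneity follows from (5) by rescaling $t_0$. A rational function with a polar hypersurface is not square integrable near a general point of that hypersurface. So it suffices to show that $\tau(h)$ is square integrable on every ball $W\subset\mathbf C^{n+1}$. We may assume $h=t^u$ with $u\in\Gamma^\circ$.

Let $\mu$ be Lebesgue measure in the coordinates $\log t_j\in\mathbf C/2\pi\sqrt{-1}\,\mathbf Z$. The Cauchy–Schwarz inequality and the change of variables $y=f(t)$ give
$$\int_{W\cap V}|\tau(h)|^2\le\deg(F)\int_{f^{-1}(W)}|t^u|^2\,d\mu .$$
Since $u$ is interior, we can write $u=\sum_{i=0}^n\lambda_iw_i$ with $\lambda_i>0$ and linearly independent $w_i\in\Gamma\cap L$. Each $t^{w_i}$ is integral over $P$, so on $f^{-1}(W)$ it is bounded in absolute value, say by $e^R$. In the coordinates $r_i=\log|t^{w_i}|$ and $\arg t_j$, the last integral is at most a constant times $\prod_i\int_{-\infty}^Re^{2\lambda_ir_i}\,dr_i$, which is finite. ∎

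We can now identify the residue. The resulting formula is a form of the expression of toric residues as sums of local residues in [CCD].

**Proposition 2.3.** *For $g\in S_\rho$, we have $\mathrm{Res}(\omega_g)=\tau(\tilde g)$.*

**Proof.** By the definition of $J$, we have $\omega_g=(\tilde g/\tilde J)\,F^*\omega_{\mathbf P^n}$. So (4) gives $\mathrm{tr}_F(\omega_g)=\tau(\tilde g)\,\omega_{\mathbf P^n}$, where $\tau(\tilde g)$ is a constant by Lemma 2.2. The cover $\{f_i\ne0\}$ is the inverse image of the standard cover of $\mathbf P^n$, and the claim follows from (2). ∎

**§3. Toric Bezoutians.** For each tuple $\mathbf u$, consider the parallelepiped
$$\Pi(\mathbf u)=\{\lambda_0u_0+\dots+\lambda_nu_n:0\le\lambda_i\le1\}\subset\Gamma .\tag{6}$$
Call $\varepsilon\in\mathbf R^{n+1}$ *generic* if no point of $L+\varepsilon$ lies on the boundary of any $\Pi(\mathbf u)$. The generic vectors form an open set whose complement has measure zero. The condition
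$$0<\ell_j(\varepsilon)<1\quad\text{for all }j\tag{7}$$
defines a nonempty open set, so some generic vectors satisfy it.

**Definition 3.1.** *For $\varepsilon\in\mathbf R^{n+1}$ and $t,s\in T$, the **toric Bezoutian** of $f_0,\dots,f_n$ is*
$$B_\varepsilon(t,s)=\sum_{\mathbf u}c_{\mathbf u}\,\mathrm{sgn}(\det\mathbf u)\sum_{\substack{p\in L\\ p+\varepsilon\in\Pi(\mathbf u)}}t^p\,s^{|\mathbf u|-p}.\tag{8}$$

**Proposition 3.2 (Support Property).** *If $\varepsilon$ satisfies (7), then $B_\varepsilon$ is a finite sum*
$$B_\varepsilon(t,s)=\sum_{p\in\Gamma\cap L}t^p\,b_p(s),\qquad b_p\in I_{n+1-\deg p}.$$

**Proof.** Suppose $p+\varepsilon\in\Pi(\mathbf u)$. By the symmetry of (6), $|\mathbf u|-p-\varepsilon$ also lies in $\Pi(\mathbf u)$. Both points are in $\Gamma$, so for all $j$,
$$\ell_j(p)\ge-\ell_j(\varepsilon)>-1,\qquad \ell_j(|\mathbf u|-p)\ge\ell_j(\varepsilon)>0 .$$
Since $\ell_j(p)$ is an integer, $p\in\Gamma$ and $|\mathbf u|-p\in\Gamma^\circ$. Finally, $\deg|\mathbf u|=n+1$. ∎

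**Proposition 3.3 (Fiber Property).** *If $\varepsilon$ is generic and $f(t)=f(s)$, then*
$$B_\varepsilon(t,s)=\begin{cases}\tilde J(s)&\text{if }t=s,\\0&\text{if }t\ne s.\end{cases}$$

**Proof.** We fix $t$ and $s$ and let $\varepsilon$ vary. Choose $\zeta\in\mathbf C^{n+1}$ with $t_j=e^{\zeta_j}s_j$, taking $\zeta=0$ if $t=s$. A dot denotes the standard bilinear product on $\mathbf C^{n+1}$. The function
$$\phi(\varepsilon)=e^{\zeta\cdot\varepsilon}B_\varepsilon(t,s)=\sum_{\mathbf u}c_{\mathbf u}\,\mathrm{sgn}(\det\mathbf u)\,s^{|\mathbf u|}\sum_{p\in L}\mathbf 1_{\Pi(\mathbf u)}(p+\varepsilon)\,e^{\zeta\cdot(p+\varepsilon)}$$
is bounded and $L$-periodic, and it is continuous at every generic $\varepsilon$.

We compute its Fourier coefficients. Given $\nu\in\mathbf Z^{n+1}$, put $\xi=\zeta+2\pi\sqrt{-1}\,\nu$. Unfolding the sum over $p$, and then substituting $w=\sum\lambda_iu_i$, we get
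$$\begin{aligned}\int_{\mathbf R^{n+1}/L}\phi(\varepsilon)\,e^{2\pi\sqrt{-1}\,\nu\cdot\varepsilon}\,d\varepsilon&=\sum_{\mathbf u}c_{\mathbf u}\,\mathrm{sgn}(\det\mathbf u)\,s^{|\mathbf u|}\int_{\Pi(\mathbf u)}e^{\xi\cdot w}\,dw\\&=\sum_{\mathbf u}\det(\mathbf u)\prod_{i=0}^nc_{i,u_i}\,s^{u_i}\int_0^1e^{\lambda\,\xi\cdot u_i}\,d\lambda\\&=\det(v_0,\dots,v_n),\end{aligned}$$
where
$$v_i=\sum_uc_{i,u}\,s^u\Big(\int_0^1e^{\lambda\,\xi\cdot u}\,d\lambda\Big)\,u\ \in\ \mathbf C^{n+1}.$$
These vectors satisfy
$$\xi\cdot v_i=\sum_uc_{i,u}\,s^u\,(e^{\xi\cdot u}-1)=f_i(t)-f_i(s)=0 .$$
If $\xi\ne0$, they lie in a hyperplane, and the Fourier coefficient is zero. The case $\xi=0$ occurs only when $t=s$ and $\nu=0$, and then the coefficient is $\tilde J(s)$ by (3).

Thus $\phi$ is almost everywhere equal to the constant $\tilde J(s)$ if $t=s$, and to $0$ if $t\neq s$. By continuity, the same holds at every generic $\varepsilon$. ∎

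For example, let $X=\mathbf P^1$, $\Delta=[0,2]$ and $f_i=t_0(c_{i0}+c_{i1}t_1+c_{i2}t_1^2)$. Write $[ab]=c_{0a}c_{1b}-c_{0b}c_{1a}$. For $\varepsilon=(\frac1{10},\frac1{30})$, formula (8) gives
$$B_\varepsilon=[01]\,s_0^2s_1+[02]\,(s_0^2s_1^2+t_0t_1s_0s_1)+[12]\,t_0t_1^2s_0s_1 .$$
When $f=(t_0,t_0t_1^2)$, this is $s_0s_1(s_0s_1+t_0t_1)$. It vanishes at the second point $t=(s_0,-s_1)$ of the fiber through $s$, and equals $\tilde J(s)=2s_0^2s_1^2$ at $t=s$.

**§4. The Residue Isomorphism.** Fix a generic $\varepsilon$ satisfying (7), and let $b_p\in I$ be as in Proposition 3.2. We are ready to prove Cox's theorem.

**Theorem 4.1.** *Let $X$ be a complete toric variety of dimension $n$, let $\beta\in A_{n-1}(X)$ be ample, and let $f_0,\dots,f_n\in S_\beta$ have no common zero on $X$. Put $\rho=(n+1)\beta-\beta_0$. Then:*

*(i) The toric residue induces an isomorphism $S_\rho/\langle f_0,\dots,f_n\rangle_\rho\simeq\mathbf C$.*

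*(ii) The toric Jacobian satisfies $\mathrm{Res}(\omega_J)=n!\,\mathrm{vol}(\Delta)=\deg(F)$.*

**Proof.** By Proposition 2.3, $\mathrm{Res}(\omega_J)=\tau(\tilde J)=\mathrm{Tr}_{K/K_0}(1)=[K:K_0]$. So (ii) follows from Lemma 2.1.

By (1) and Proposition 2.3, part (i) says that $\tau:I_{n+1}\to\mathbf C$ is onto with kernel $\sum f_iI_n$. It is onto by (ii). It vanishes on $\sum f_iI_n$, since it is $P$-linear and $\tau(I_n)=0$.

For the reverse inclusion, let $h\in I$ and $s\in f^{-1}(V)$. The Fiber Property and (5) give
$$h(s)=\sum_{f(t)=f(s)}\frac{h(t)\,B_\varepsilon(t,s)}{\tilde J(t)}=\sum_p\tau(t^ph)\big(f(s)\big)\,b_p(s).$$
Since $f^{-1}(V)$ is dense in $T$, we obtain the interpolation formula
$$h=\sum_{p\in\Gamma\cap L}\tau(t^ph)\,b_p.\tag{9}$$
Now let $h\in I_{n+1}$. By Lemma 2.2, $\tau(t^ph)$ is a homogeneous polynomial of degree $\deg p$ in $f_0,\dots,f_n$. Every nonzero $p\in\Gamma$ has positive degree, so every term of (9) with $p\ne0$ lies in $\sum f_iI_n$. Therefore
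$$h\equiv\tau(h)\,b_0\pmod{\textstyle\sum f_iI_n},\tag{10}$$
and $\tau(h)=0$ implies $h\in\sum f_iI_n$. ∎

Taking $h=\tilde J$ in (10) and applying $\tau$ shows that
$$b_0=\sum_{\mathbf u:\ \varepsilon\in\Pi(\mathbf u)}c_{\mathbf u}\,\mathrm{sgn}(\det\mathbf u)\,t^{|\mathbf u|}$$
has $\tau(b_0)=1$. So it gives an explicit element of residue one. Other such elements were constructed from cones and flags of the fan in [CCD] and [DK].

The same argument also recovers, for the cone $\Gamma$, the theorems of Hochster and Danilov from which the original proof started.

**Corollary 4.2.** *$A$ is a free $P$-module, and $h\mapsto(a\mapsto\tau(ah))$ is an isomorphism $I\simeq\mathrm{Hom}_P(A,P)$. Thus $A$ is Cohen–Macaulay with canonical module $I$.*

**Proof.** Summing over $s$ instead of $t$ in the derivation of (9) gives
$$a=\sum_p\tau(ab_p)\,t^p\qquad(a\in A),$$
and the coefficients lie in $P$ by Lemma 2.2. Hence $A$ is a projective $P$-module, and it is free because it is finitely generated and graded. The map $I\to\mathrm{Hom}_P(A,P)$ is injective by (9). By the formula just displayed, any $\psi\in\mathrm{Hom}_P(A,P)$ is the image of $\sum_p\psi(t^p)\,b_p$. ∎

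The proof of Proposition 3.3 works for any $n+1$ Laurent polynomials in $n+1$ variables. It is natural to ask whether it also leads to an elementary proof of the results of [CD], where the $f_i$ may have unrelated degrees.
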